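\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,eucal}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Eis}{\on{Eis}}
\nc{\CT}{\on{CT}}
\nc{\Hom}{\on{Hom}}
\nc{\Id}{\on{Id}}
\nc{\CHom}{\mathcal{H}om}
\nc{\GdR}{\Gamma_{\mathrm{dR}}}
\nc{\BA}{\mathbb{A}}
\nc{\BD}{\mathbb{D}}
\nc{\BG}{\mathbb{G}}
\nc{\BZ}{\mathbb{Z}}
\nc{\CE}{\mathcal{E}}
\nc{\CF}{\mathcal{F}}
\nc{\CH}{\mathcal{H}}
\nc{\CK}{\mathcal{K}}
\nc{\CO}{\mathcal{O}}
\nc{\CP}{\mathcal{P}}
\nc{\CW}{\mathcal{W}}
\nc{\CY}{\mathcal{Y}}
\nc{\fg}{\mathfrak{g}}
\nc{\fm}{\mathfrak{m}}
\nc{\fn}{\mathfrak{n}}
\nc{\fp}{\mathfrak{p}}
\nc{\sfj}{\mathsf{j}}
\nc{\sfp}{\mathsf{p}}
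\nc{\sfq}{\mathsf{q}}

\begin{document}

\title{Constant term functors and the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld and Gaitsgory proved that the Eisenstein series functor
$$\Eis_*^\mu:\Dmod(\Bun_M^\mu)\to\Dmod(\Bun_G)$$
has a left adjoint, namely the *-constant term functor of the opposite parabolic.
We give a short proof, for arbitrary D-modules and with the same co-unit.
On an explicit chart of $\Bun_G$, the theorem says that an equivariant module over the Weyl algebra
has the same solutions in polynomials as in formal power series.
Neither Braden's theorem nor the contraction principle is used.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{Conventions}
The ground field $k$ is algebraically closed and has characteristic zero. Our stacks are algebraic,
locally of finite type over $k$, and have affine diagonal. We write $\Dmod(C)$ for the DG category
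of all D-modules on a stack $C$, with no assumption of boundedness, coherence or holonomicity.
The complex of morphisms between two objects is denoted by $\CHom$.

\ssec{Statement of the result}

\sssec{}
Throughout, $X$ is a connected smooth projective curve, $G$ is a connected reductive group, and
$P=P^+$ and $P^-$ are opposite parabolics with $M=P^+\cap P^-$. Choose a connected component
$\Bun_M^\mu$ of $\Bun_M$, and let $\Bun^\mu_{P^\pm}$ be its preimage in $\Bun_{P^\pm}$.
Extension of the structure group gives maps
$$\Bun_M^\mu\xleftarrow{\ \sfq^\pm\ }\Bun^\mu_{P^\pm}\xrightarrow{\ \sfp^\pm\ }\Bun_G,$$
and hence functors
$$\Eis_*^\mu:=\sfp^+_*\circ(\sfq^+)^!,\qquad \CT_*^{\mu,-}:=\sfq^-_*\circ(\sfp^-)^!.$$

The formula $\CT^\mu_!=\sfq^+_!\circ(\sfp^+)^*$ suggests a left adjoint to $\Eis^\mu_*$. It does not
define one, because $(\sfp^+)^*$ need not exist on non-holonomic objects. The main result of
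Drinfeld and Gaitsgory's paper \cite{DG} (Theorem 1.2.3 there) is the following.

\begin{thm}\label{t:intro}
The functor $\Eis_*^\mu$ admits a left adjoint $\CT_!^\mu$, and there is a canonical isomorphism
$\CT_!^\mu\simeq\CT_*^{\mu,-}$.
\end{thm}

The purpose of this note is to give a simpler proof.

\ssec{Earlier proofs}

\sssec{}
There are two proofs in \cite{DG}. The first constructs a unit for the adjunction. It uses a group-scheme
over $\BA^1$ that degenerates $G$ to $P^+\times_MP^-$, the stack of bundles for this group-scheme,
and a specialization map; the triangle identities then have to be verified. The second uses level structures
to reach a scheme with a $\BG_m$-action. It rests on Braden's theorem \cite{Br} in the form proved
in \cite{DG2}, on the contraction principle, and on a descent argument for pro-objects.

\sssec{}
Later extensions of Braden's theorem to stacks follow one of these two routes. Descombes
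\cite[Theorem 3.1]{De} adapts the construction of Drinfeld and Gaitsgory. Kinjo, Park and Safronov
\cite[Appendix A]{KPS} reduce to Braden's theorem for algebraic spaces; see \cite{BH} for a use of their
result for D-modules. An analog for the Fargues--Fontaine curve is proved in \cite{HHS}.

\ssec{Method of proof}

\sssec{}
Take a family of $M$-bundles over an affine scheme $S$, and reglue the induced $G$-bundles by
$\exp(u)\exp(v)$, where $u$ and $v$ are \v{C}ech cochains with values in the two nilradicals.
This gives a map $S\times V^+\times V^-\to\Bun_G$, where $V^\pm$ are vector spaces with coordinates
$x$ and $y$. On this chart both functors are explicit. Put $\xi=(x,\partial_y)$. Then
\begin{itemize}
\item the constant term functor takes coinvariants of the operators $\xi$, so its right adjoint is
$\CE\mapsto\CE[[\xi]]$;
\item the Eisenstein functor is $\CE\mapsto\CE[\xi]$.
\end{itemize}
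The coordinates $x$ and $y$ have weights of opposite signs, so all the $\xi$'s have weights of the same sign.
Therefore the Euler operator minus any integer is invertible on $\CE[[\xi]]/\CE[\xi]$, and no equivariant
D-module maps non-trivially to this quotient.

This is the whole mechanism. We never construct a unit or a degeneration, and no partially defined
functors or pro-objects appear. In return, the argument is specific to D-modules, and it gives no
formula for the unit.

\sssec{}
Several ingredients come from elsewhere. The co-unit is that of \cite{DG}, and so is the idea of testing it on
a smooth chart with a $\BG_m$-action; the second proof there is the closest precedent for ours.
Reduction to a linear action goes back to Braden \cite{Br} (see also \cite{Ri}). Passing from $(x,y)$ to
$(x,\partial_y)$ is a partial Fourier transform, and vanishing arguments with the Euler operator are
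classical for monodromic modules (cf.\ \cite{Bry}). Deformations of an $M$-bundle graded by a central
co-character were used, for example, in \cite{FM,HS}. What we add is the observation that on the chart
above these elementary tools suffice.

\ssec{Recollections on D-modules}
We use only the following general facts, for which see \cite[Sects.~5--7, 9.3 and 10.2]{DG1}.

\sssec{}
The symbol $\otimes$ between D-modules means the !-tensor product; its unit is the dualizing complex
$\omega_C$. A morphism $f$ is \emph{safe} if it is quasi-compact and the automorphism groups of geometric
points of its fibers have unipotent identity component. Schematic quasi-compact morphisms are safe.
Direct images $f_*$ along safe morphisms are compatible with composition, commute with !-pullback,
and satisfy the projection formula.

\sssec{}
Let $k_C$ be the constant sheaf, and put $\GdR(C,-)=\CHom(k_C,-)$. If $C$ is smooth, then
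$k_C=\omega_C[-2\dim C]$. For a schematic quasi-compact $f:C'\to C$ we have
$\GdR(C,f_*(-))=\GdR(C',-)$. If $f$ is also smooth of relative dimension $d$, then
$f^*=f^![-2d]$ is left adjoint to $f_*$.

\sssec{}\label{sss:descent}
The category $\Dmod(C)$ is the limit of the categories $\Dmod(S)$ over affine schemes $S$ smooth
over $C$, with respect to either !- or *-pullbacks. For a scheme $T$ of finite type, $\Dmod(T)$ is
compactly generated, and $\CHom(\CK,-)=\GdR(T,\BD\CK\otimes-)$ for compact $\CK$, where $\BD$ is
Verdier duality.

\ssec{Organization of the article}
Sect.~\ref{s:statement} defines the co-unit. Sect.~\ref{s:linear} contains the computation with the
Weyl algebra, and Sect.~\ref{s:chart} constructs the chart. They are combined in Sect.~\ref{s:verif}.

\section{The statement}\label{s:statement}

\ssec{Correspondences and Gysin classes}
All our natural transformations come from restricting a constant sheaf. We set up notation
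that makes them easy to compare.

\sssec{}
A correspondence $C_1\xleftarrow{\pi_1}C\xrightarrow{\pi_2}C_2$ with $\pi_2$ safe defines the functor
$[C]:=(\pi_2)_*\circ\pi_1^!$. By base change, composing such functors amounts to taking the fiber
product of the correspondences.

A \emph{class} for a schematic quasi-compact map $f:C'\to C$ is a morphism
$\omega_C\to f_*\omega_{C'}[m]$, with $m$ even. Classes can be composed, and they can be !-pulled back along
any map to $C$. If $f$ is a map of correspondences, then tensoring with $\pi_1^!(-)$ and using the
projection formula turns a class into a natural transformation $[C]\to[C'][m]$. This respects
composition. Composing the transformation, on either side, with the functor of another correspondence
amounts to pulling the class back to the fiber product.

\sssec{}
An open embedding $f$ has the \emph{restriction class} $\omega_C\to f_*\omega_{C'}$.
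If $C$ and $C'$ are smooth, any $f$ has a \emph{Gysin class}, with $m=2(\dim C-\dim C')$: it is the
shift of the map $k_C\to f_*k_{C'}$ given by $1\in H^0_{\mathrm{dR}}(C')$. The two notions agree when
both apply. The following rules are standard.

\begin{lem}\label{l:Gysin}
Let $f:C'\to C$ be a schematic quasi-compact map of smooth stacks.

\noindent{\em(a)} A composition of Gysin classes is the Gysin class.

\noindent{\em(b)} Suppose that $f$ is smooth or a closed embedding. Let $D\to C$ be such that $D$ and
$D':=D\times_CC'$ are smooth and $\dim D-\dim D'=\dim C-\dim C'$. Then the Gysin class of $f$
pulls back to that of $D'\to D$.

\noindent{\em(c)} If $f$ is smooth, the unit and co-unit of the adjunction $(f^*,f_*)$ are induced by
the Gysin classes of $f$ and of the diagonal $C'\to C'\times_CC'$.
\end{lem}

\begin{proof}
Point (a) holds because $1$ restricts to $1$. Point (b) is an equality in $H^0_{\mathrm{dR}}(D')$, so it is
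local. In \'etale coordinates, $f$ and $D'\to D$ are smooth base changes of one and the same map
$\BA^n\to\on{pt}$ or $\on{pt}\to\BA^n$, and Gysin classes are preserved by smooth pullback.
In (c), the description of the unit is the projection formula. The diagonal followed by either
projection is the identity of $C'$, so by (a) and (b) the two classes satisfy the triangle identities.
\end{proof}

\ssec{The co-unit}

\sssec{}
From now on we write
$$\CY:=\Bun_G,\quad \CY^\pm:=\Bun^\mu_{P^\pm},\quad \CY^0:=\Bun_M^\mu,\qquad
R:=\Eis_*^\mu=[\CY^+],\quad L:=\CT_*^{\mu,-}=[\CY^-].$$
It is well known that these four stacks are smooth and equidimensional, that the maps $\sfp^\pm$ are schematic
and quasi-compact, and that the maps $\sfq^\pm$ are safe. The dimension of $\Bun_H$ at a bundle is minus the
Euler characteristic of its adjoint bundle. As $\fg\oplus\fm\simeq\fp^+\oplus\fp^-$ as $M$-modules,
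\begin{equation}\label{e:dim}
\dim\CY+\dim\CY^0=\dim\CY^++\dim\CY^-.
\end{equation}

\sssec{}
We have $LR=[\CY^+\times_\CY\CY^-]$. Since $G/M$ is open in $G/P^+\times G/P^-$ and $X$ is proper, the map
$$\sfj:\CY^0\to\CY^+\times_\CY\CY^-$$
is an open embedding. Its restriction class induces a natural transformation
$$\epsilon:LR\to[\CY^0]=\Id.$$
This is the transformation of \cite[Sect.~1.3]{DG}. It involves no choices, so Theorem~\ref{t:intro}
follows from the next statement.

\begin{thm}\label{t:main}
For all $\CF\in\Dmod(\CY)$ and $\CE\in\Dmod(\CY^0)$, the map
\begin{equation}\label{e:main}
\CHom(\CF,R\CE)\to\CHom(L\CF,\CE),\qquad\phi\mapsto\epsilon\circ L(\phi),
\end{equation}
is an isomorphism.
\end{thm}

\section{The linear model}\label{s:linear}

\ssec{The setting}

\sssec{}\label{sss:linear}
Let $S$ be a smooth affine scheme. Let $V^+$ and $V^-$ be finite-dimensional representations of $\BG_m$,
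with strictly positive and strictly negative weights respectively. Let
$$Z\subset S\times V^+\times V^-$$
be a $\BG_m$-stable open subscheme containing the zero section $S$. Then $Z$ contains
$Z^\pm:=S\times V^\pm$, because the closure of every orbit in $Z^\pm$ meets $S$.

The correspondences $S\leftarrow Z^+\to Z$ and $Z\leftarrow Z^-\to S$ define functors
$R_Z:=[Z^+]$ and $L_Z:=[Z^-]$. Since $Z^+\times_ZZ^-=S$, we have $L_ZR_Z=\Id$.
An object of $\Dmod(Z)$ is called \emph{equivariant} if it is a pullback from $Z/\BG_m$.

\begin{prop}\label{p:linear}
If $\CF\in\Dmod(Z)$ is equivariant and $\CE\in\Dmod(S)$ is arbitrary, then $L_Z$ induces an isomorphism
$$\CHom(\CF,R_Z\CE)\to\CHom(L_Z\CF,L_ZR_Z\CE).$$
\end{prop}

\ssec{Proof of Proposition \ref{p:linear}}

\sssec{}
Direct image from $Z$ to $S\times V^+\times V^-$ is fully faithful, preserves equivariance, and is
compatible with both functors. So we may take $Z=S\times V^+\times V^-$. The assertion is unaffected by
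shifting the functors, and we ignore such shifts in this proof.

Let $D_S$ and $A$ be the rings of differential operators on $S$ and $Z$. We view $\CE$ and $\CF$ as
complexes of left modules over them. Choose coordinates $x_i$ on $V^+$ and $y_j$ on $V^-$ in which
$t\in\BG_m$ acts by $(t^{a_i}x_i,t^{-b_j}y_j)$, with $a_i,b_j>0$. Form the lists
$$\xi:=(x_i,\ \partial_{y_j}),\qquad\eta:=(\partial_{x_i},\ -y_j),\qquad w:=(a_i,\ b_j).$$
The $\xi_l$ commute with each other, as do the $\eta_l$, and $[\eta_l,\xi_m]=\delta_{lm}$.

\sssec{}
Restriction to $x=0$ takes derived coinvariants of the $x_i$, and direct image along $V^-$ takes derived
coinvariants of the $\partial_{y_j}$. Pullback along $V^+$ tensors with $k[x]$, and direct image from $y=0$
tensors with $k[\partial_y]$. Thus
$$L_Z\CF=k\overset{L}{\otimes}_{k[\xi]}\CF,\qquad R_Z\CE=\CE[\xi],$$
where $\eta_l$ acts on $\CE[\xi]$ as $\partial/\partial\xi_l$. Evaluation at $\xi=0$ identifies
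$L_ZR_Z\CE$ with $\CE$.

Put $B:=D_S[\xi]\subset A$, and let $B$ act on $\CE$ with $\xi$ acting by zero. The ring $A$ is a free left
$B$-module on the monomials $\eta^\alpha$. By Taylor's formula, the $A$-linear map
$$\CE[[\xi]]\to\Hom_B(A,\CE),\qquad e\mapsto\bigl(a\mapsto(ae)|_{\xi=0}\bigr),$$
is an isomorphism of complexes. Hence evaluation at $\xi=0$ gives
$$\CHom_A(\CF,\CE[[\xi]])\simeq\CHom_B(\CF,\CE)\simeq\CHom_{D_S}(L_Z\CF,\CE).$$
The map in the proposition is therefore the one induced by the inclusion $\CE[\xi]\subset\CE[[\xi]]$.
It remains to show that
\begin{equation}\label{e:vanish}
\CHom_A(\CF,Q)=0,\qquad\text{where }Q:=\CE[[\xi]]/\CE[\xi].
\end{equation}

\sssec{}
Consider the element
$$\theta:=\sum_lw_l\,\xi_l\eta_l=\Bigl(\sum_ia_ix_i\partial_{x_i}-\sum_jb_jy_j\partial_{y_j}\Bigr)-\sum_jb_j.$$
The bracket is the vector field of the $\BG_m$-action. The cohomology modules of $\CF$ are equivariant,
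so $\theta$ acts on them diagonalizably, with integer eigenvalues.

On the other hand, $\theta$ multiplies $e\,\xi^\alpha$, for $e\in\CE$, by $\sum_lw_l\alpha_l$. All the $w_l$ are
positive, so a given integer $n$ arises from only finitely many $\alpha$. It follows that $\theta-n$ acts
bijectively on $Q$.

Let $\Sigma$ be the multiplicative set generated by the elements $\theta-n$, $n\in\BZ$. It is an Ore set,
since $A$ is spanned by eigenvectors of $[\theta,-]$ with integer eigenvalues. We have shown that $Q$ is a
complex of $\Sigma^{-1}A$-modules and that $\Sigma^{-1}\CF$ is acyclic. Localization is flat, so
$$\CHom_A(\CF,Q)\simeq\CHom_{\Sigma^{-1}A}(\Sigma^{-1}\CF,Q)=0.$$
This proves \eqref{e:vanish}.\qed

\section{Linear charts of $\Bun_G$}\label{s:chart}

\ssec{The statement}

\sssec{}\label{sss:S}
Let $S$ be a connected affine scheme with a smooth map $g:S\to\CY^0$. Put
$\CY^\pm_S:=S\times_{\CY^0}\CY^\pm$. The inclusions $M\subset P^\pm$ define sections
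$S\to\CY^\pm_S$, whose images in $\CY$ are canonically identified.

\begin{prop}\label{p:chart}
There exist $Z$ as in Sect.~\ref{sss:linear}, a map $\psi:Z\to\CY$, and lifts
$\psi^\pm:Z^\pm\to\CY^\pm_S$ of $\psi|_{Z^\pm}$ over $S$, with the following properties.

\noindent{\em(a)} Over $S\subset Z$, the maps $\psi^\pm$ are the above sections, with the above
identification.

\noindent{\em(b)} The map $\psi$ is smooth and factors through $Z/\BG_m$.

\noindent{\em(c)} After base change to any affine scheme, $\psi^\pm$ is a composition of torsors under
vector bundles.
\end{prop}

\ssec{Proof of Proposition \ref{p:chart}}

\sssec{The construction}
Choose a co-character $\gamma$ of the center of $M$ whose weight decomposition $\fg=\bigoplus\fg_i$ has
$\fg_0=\fm$ and $\bigoplus_{\pm i>0}\fg_i=\fn^\pm$. Here $\fn^\pm$ is the Lie algebra of the unipotent radical
$N^\pm$ of $P^\pm$. Let $\CP$ be the $M$-bundle on $S\times X$ given by $g$. A subscript $\CP$
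denotes the twist by $\CP$.

Cover $X$ by affine opens $X_0$ and $X_1$, with intersection $X_{01}$. For $i\ne0$, let
$C_i^0\to C_i^1$ be the \v{C}ech complex of $\fg_{i,\CP}$ for the induced cover of $S\times X$.
Its cokernel $H^1(S\times X,\fg_{i,\CP})$ is a finitely generated $\CO(S)$-module. Choose a
finite-dimensional subspace $V_i\subset C_i^1$ whose image generates it. Let $\BG_m$ act on $V_i$
with weight $i$, and put $V^\pm:=\bigoplus_{\pm i>0}V_i$.

For a point $(s,u,v)$ of $S\times V^+\times V^-$, the element
$$c(s,u,v):=\exp(u(s))\cdot\exp(v(s))$$
is an automorphism over $X_{01}$ of the $G$-bundle induced from $\CP_s$. Use it to glue the restrictions of
this $G$-bundle to $X_0$ and $X_1$. This defines a map
$$\psi:S\times V^+\times V^-\to\CY.$$
On $Z^\pm=S\times V^\pm$, the element $c$ lies in $N^\pm_\CP$. So the same gluing produces a $P^\pm$-bundle whose
induced $M$-bundle is $\CP$, and this defines $\psi^\pm$. Point (a) holds because $c=1$ on $S$.

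\sssec{Proof of (b)}
Being central in $M$, the co-character $\gamma$ acts on $\CP$, and
$$\gamma(t)\cdot c(s,u,v)\cdot\gamma(t)^{-1}=c(s,t\cdot u,t\cdot v).$$
Hence the glued bundle is $\BG_m$-equivariant, that is, $\psi$ factors through the quotient by $\BG_m$.

At $(s,0,0)$, the Kodaira--Spencer map of $\psi$ is the direct sum of the maps
$$T_sS\to H^1(X,\fm_{\CP_s})\qquad\text{and}\qquad V_i\to H^1(X,\fg_{i,\CP_s}),\quad i\ne0.$$
The first is surjective because $g$ is smooth. The others are surjective by the choice of $V_i$, since
$H^1$ commutes with base change on a curve. So $\psi$ is smooth along $S$. We take $Z$ to be its smooth
locus, which is open and $\BG_m$-stable.

\sssec{Proof of (c)}
By symmetry it is enough to treat $\psi^+$. For $i>0$, define $K_i$ by the exact sequence
\begin{equation}\label{e:K}
0\to K_i\to(\CO(S)\otimes V_i)\oplus C_i^0\to C_i^1\to0.
\end{equation}
The last two terms are flat over $\CO(S)$. Hence $K_i$ is flat, and \eqref{e:K} stays exact after any base
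change. Moreover, $K_i$ is an extension of a submodule of $\CO(S)\otimes V_i$ by
$H^0(S\times X,\fg_{i,\CP})$, so it is finitely generated. Thus $K_i$ is a vector bundle on $S$.

A map from an affine scheme $T$ to $\CY_S^+$ consists of a map $T\to S$ and an $N^+_\CP$-torsor on $T\times X$.
As $N^+_\CP$ is an iterated extension of vector groups, the torsor is trivial on the affine schemes
$T\times X_0$ and $T\times X_1$. Let $\exp(z)$ be its gluing function. Then $T\times_{\CY^+_S}Z^+$
classifies solutions of
$$\exp(\lambda)\cdot\exp(u)\cdot\exp(-\lambda')=\exp(z),$$
where $u$ is a point of $V^+$, and $\lambda$ and $\lambda'$ are sections of $\fn^+_\CP$ over $X_0$ and $X_1$.
By the Campbell--Hausdorff formula, the weight $i$ part of this equation reads
$$u_i+\lambda_i-\lambda'_i=z_i+(\text{a Lie polynomial in the unknowns of weight}<i).$$
By \eqref{e:K}, the solutions in weights $\le i$ form a $K_i$-torsor over the solutions in weights $<i$.
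There are finitely many weights, so (c) follows.\qed

\section{Verification of adjunction}\label{s:verif}

\ssec{Objects coming from a chart}
Let $g:S\to\CY^0$ be as in Sect.~\ref{sss:S}. We first prove that \eqref{e:main} is an isomorphism for
$\CE=g_*\CE'$, where $\CE'\in\Dmod(S)$.

\sssec{}
Choose a chart as in Proposition~\ref{p:chart}. Let $e$, $d$ and $d^\pm$ be the relative dimensions of
$g$, $\psi$ and $\psi^\pm$. From \eqref{e:dim} and $\dim Z+\dim S=\dim Z^++\dim Z^-$ we get
\begin{equation}\label{e:d}
d=d^++d^-+e.
\end{equation}
Regard $\CY^\pm_S$ and $Z^\pm$ as correspondences between $S$ and $\CY$. Their functors are $Rg_*$ and
$\psi_*R_Z$ for the sign $+$, and $g^!L$ and $L_Z\psi^!$ for the sign $-$. By Proposition~\ref{p:chart}(c)
and homotopy invariance of de Rham cohomology, the Gysin classes of $\psi^\pm$ are isomorphisms.
In view of \eqref{e:d}, they induce isomorphisms
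\begin{equation}\label{e:iso}
Rg_*\simeq\psi_*R_Z[-2d^+],\qquad g^*L\simeq L_Z\psi^*[2d^+].
\end{equation}

\sssec{}
For any $\CF\in\Dmod(\CY)$, the object $\psi^*\CF$ is equivariant by Proposition~\ref{p:chart}(b).
So \eqref{e:iso} and Proposition~\ref{p:linear} give
\begin{equation}\label{e:chain}
\begin{split}
\CHom(\CF,Rg_*\CE')&\simeq\CHom(\psi^*\CF,R_Z\CE')[-2d^+]\\
&\simeq\CHom(L_Z\psi^*\CF,\CE')[-2d^+]\simeq\CHom(g^*L\CF,\CE').
\end{split}
\end{equation}
This isomorphism sends $\phi$ to $\beta\circ g^*L(\phi)$, where $\beta$ is the composition
$$g^*LRg_*\simeq L_Z\psi^*\psi_*R_Z\to L_ZR_Z=\Id.$$
The map \eqref{e:main}, followed by the $(g^*,g_*)$-adjunction, sends $\phi$ to $\alpha\circ g^*L(\phi)$,
where $\alpha$ is the composition
$$g^*LRg_*\xrightarrow{\ \epsilon\ }g^*g_*\to\Id.$$
Thus the case $\CE=g_*\CE'$ follows from the next lemma.

\begin{lem}
The natural transformations $\alpha$ and $\beta$ are homotopic.
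\end{lem}

\begin{proof}
Consider the following diagram of correspondences from $S$ to itself, which commutes by
Proposition~\ref{p:chart}(a):
$$
\begin{CD}
S=Z^+\times_ZZ^- @>>> W:=Z^+\times_\CY Z^-\\
@VVV @VV{\psi^+\times\psi^-}V\\
\CW^\circ:=S\times_{\CY^0}S @>>> \CW:=\CY^+_S\times_\CY\CY^-_S.
\end{CD}
$$
The left arrow is the diagonal. The bottom arrow is the open embedding obtained from $\sfj$ by base change.
We have $g^*LRg_*=[\CW][-2e]$, and by Lemma~\ref{l:Gysin}(c) both transformations are induced by classes
for the map $S\to\CW$:
\begin{itemize}
\item for $\alpha$, the restriction class of the bottom arrow is composed with the Gysin class of the
left arrow;
\item for $\beta$, the right arrow carries the pullbacks of the Gysin classes of $\psi^+$ and $\psi^-$, and
the top arrow carries the pullback of the Gysin class of the diagonal $Z\to Z\times_\CY Z$.
\end{itemize}
The map $S\to\CW$ factors through the open substack $\CW^\circ$. By adjunction, a class for it is determined
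by its restriction to $\CW^\circ$. For $\alpha$, this restriction is the Gysin class of $S\to\CW^\circ$.

Now $\CW^\circ$ is smooth of dimension $\dim S+e$. Its preimage $W^\circ\subset W$ is smooth over it, of relative
dimension $d^++d^-$. By \eqref{e:d}, $S$ has codimension $d$ in $W^\circ$, which is also the codimension of the
diagonal in $Z\times_\CY Z$. So over $\CW^\circ$, Lemma~\ref{l:Gysin}(b) applies to all three pullbacks
that make up $\beta$. By Lemma~\ref{l:Gysin}(a), their composition is again the Gysin class of
$S\to\CW^\circ$.
\end{proof}

\ssec{Passing to arbitrary objects}
What remains is a form of smooth descent for direct images (cf.\ \cite[Lemma 7.5.2]{DG1}).
The limits below are over affine schemes $S$ with a smooth map $g:S\to\CY^0$.

\begin{lem}\label{l:descent}
For every $\CE\in\Dmod(\CY^0)$, the maps
$$\CE\to\varprojlim\,g_*g^*\CE\qquad\text{and}\qquad R\CE\to\varprojlim\,Rg_*g^*\CE$$
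are isomorphisms.
\end{lem}

\begin{proof}
The first assertion follows by adjunction from the description of $\Dmod(\CY^0)$ as a limit in
Sect.~\ref{sss:descent}.

For the second, it suffices to show that the cone $R\CE\to Rg_*g^*\CE$ becomes a limit cone after applying
$\CHom(\CK,h^!(-))$, where $h:T\to\CY$ is smooth, $T$ is affine, and $\CK\in\Dmod(T)$ is compact.
The fiber product $T\times_\CY\CY^+$ is a scheme of finite type. Let $\pi_1$ and $\pi_2$ be its maps to $T$
and $\CY^0$, and put $\CK':=(\pi_2)_*\pi_1^!\BD\CK$. Base change and the projection formula give, functorially in
$\CH\in\Dmod(\CY^0)$,
$$\CHom(\CK,h^!R\CH)\simeq\GdR\bigl(T,\BD\CK\otimes(\pi_1)_*\pi_2^!\CH\bigr)\simeq\GdR(\CY^0,\CK'\otimes\CH).$$
The projection formula also gives $\CK'\otimes g_*g^*\CE\simeq g_*g^*(\CK'\otimes\CE)$.
Since $\GdR(\CY^0,-)$ preserves limits, the claim follows from the first assertion applied to
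$\CK'\otimes\CE$.
\end{proof}

\sssec{Proof of Theorem \ref{t:main}}
By Lemma~\ref{l:descent}, the map \eqref{e:main} for $\CE$ is the limit of the same maps for the objects
$g_*g^*\CE$. Decomposing $S$ into connected components, we see that each of these is a finite direct sum
of isomorphisms of the form \eqref{e:chain}. Hence \eqref{e:main} is an isomorphism.\qed

\begin{thebibliography}{HHS}

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology},
Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[Bry]{Bry} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de
Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[BH]{BH} C.~Bu and L.~Hennecart, \emph{Mackey formulas for smooth stacks}, arXiv:2610.29970.

\bibitem[De]{De} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

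\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{Geometric constant term functor(s)},
Selecta Math. \textbf{22} (2016), 1881--1951; arXiv:1311.2071.

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks},
Geom. Funct. Anal. \textbf{23} (2013), 149--294; arXiv:1108.5351.

\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, \emph{On a theorem of Braden},
Transform. Groups \textbf{19} (2014), 313--358; arXiv:1308.3786.

\bibitem[FM]{FM} R.~Friedman and J.~Morgan, \emph{Holomorphic principal bundles over elliptic curves II:
the parabolic construction}, J. Differential Geom. \textbf{56} (2000), 301--379.

\bibitem[HHS]{HHS} L.~Hamann, D.~Hansen and P.~Scholze, \emph{Geometric Eisenstein series I: finiteness
theorems}, arXiv:2409.07363.

\bibitem[HS]{HS} S.~Helmke and P.~Slodowy, \emph{On unstable principal bundles over elliptic curves},
Publ. Res. Inst. Math. Sci. \textbf{37} (2001), 349--395.

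\bibitem[KPS]{KPS} T.~Kinjo, H.~Park and P.~Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau
categories}, arXiv:2406.12838.

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\BG_m$-action, hyperbolic localization and nearby cycles},
J. Algebraic Geom. \textbf{28} (2019), 251--289; arXiv:1611.01669.

\end{thebibliography}

\end{document}
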